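\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\B{\mathcal{B}}
\newcommand\G{\mathcal{G}}
\newcommand\I{\mathcal{I}}
\newcommand\NN{\mathcal{N}}
\newcommand\eps{\varepsilon}
\newcommand\lo{\mathrm{lo}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp thresholds for homogenization of the cubic NLS]{Sharp thresholds for homogenization of the cubic nonlinear Schr\"odinger equation on $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

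\begin{abstract}
We prove global in time homogenization for
$$i\partial_tu_n+\Delta u_n=g_n(x)|u_n|^2u_n$$
on $\R^2$ with unbounded coupling functions. For $0<\alpha<1$ and data in $H^{\alpha/2}$, it suffices that $g_n$ be bounded in $B^{-\alpha}_{\infty,\infty}$ and converge in distributions to a constant $\bar g\geq0$. For $g_n=\bar g+n^\alpha h(nx)$, with $h$ periodic and of mean zero, global homogenization to the averaged equation holds for all data in $H^s$ if and only if $\alpha<1$ and $s\geq\alpha/2$. For $\alpha=1$ and data of any size in the critical space $B^{1/2}_{2,1}$, the solutions converge to those of an equation with an additional focusing quintic term.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares the solutions of
\begin{equation}\label{NLSn}\tag{$NLS_n$}
i\partial_tu_n+\Delta u_n=g_n(x)|u_n|^2u_n,\qquad u_n(0)=u_0,
\end{equation}
on $\R\times\R^2$ with the solution of
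\begin{equation}\label{NLS}\tag{$NLS$}
i\partial_tu+\Delta u=\bar g|u|^2u,\qquad u(0)=u_0,
\end{equation}
where $\bar g\geq0$ is a constant. The first equation models light in a medium whose Kerr coefficient varies on a fine scale, and also condensates with a spatially modulated scattering length; see \cite{KMT}.

In \cite{N}, Ntekoume treated $g_n(x)=g(nx)$ with $g\in L^\infty$, assuming that
\begin{equation}\label{Ncond}
(1-\Delta)^{-1}(g(nx)-\bar g)\to0\quad\text{locally uniformly}.
\end{equation}
She proved that for each $u_0\in L^2$ and all large $n$ the solution $u_n$ is global and scatters, and that $u_n\to u$ in $L^4(\R\times\R^2)$. Meng, Song and Zhang \cite{MSZ} obtained the analogue for the quintic equation on the line. For the cubic equation on the line, Harrop-Griffiths and Ntekoume \cite{HN} proved homogenization on bounded time intervals for $H^1$ data, with nonnegative random measures as coefficients. Their model was introduced in \cite{HKV}.

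In \cite[Section 1.1]{N}, Ntekoume asked what happens when a mean zero coupling function is multiplied by $n^\alpha$, and whether some $\alpha>0$ leads to a nonlinear limit. She gave a heuristic argument against homogenization for $L^2$ data, and suggested that smoother data might produce a limit other than \eqref{NLS}. Earlier, by formal averaging in one dimension, Sakaguchi and Malomed \cite{SM} had derived a quintic equation for broad solitons in a sinusoidal nonlinear lattice.

We extend the theorem of \cite{N} to unbounded coupling functions and answer her question. For $\alpha\geq0$ let $\G^\alpha$ be the space of tempered distributions with
$$\|g\|_{\G^\alpha}:=\sup_{K\geq1}K^{-\alpha}\|P_{\leq K}g\|_{L^\infty_x}<\infty .$$
Thus $\G^0=L^\infty$, and $\G^\alpha=B^{-\alpha}_{\infty,\infty}$ for $\alpha>0$. Solutions with such coefficients are defined in Definition \ref{def:sol}. For bounded $g_n$ they are the usual ones.

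\begin{theorem}\label{thm:A}
Let $0\leq\alpha<1$. Suppose that $g_n$ is bounded in $\G^\alpha$ and that $g_n\to\bar g$ in distributions. Let $u_0\in H^{\alpha/2}(\R^2)$. Then for all large $n$, \eqref{NLSn} has a unique global solution $u_n$. It scatters in $H^{\alpha/2}$, and
$$\lim_{n\to\infty}\Big(\|u_n-u\|_{L^\infty_tH^{\alpha/2}_x(\R\times\R^2)}+\|u_n-u\|_{L^4(\R\times\R^2)}\Big)=0,$$
where $u$ solves \eqref{NLS}. Conversely, if $g_n$ is bounded in $\G^\alpha$ and this conclusion holds for every $u_0\in H^{\alpha/2}$, then $g_n\to\bar g$ in distributions.
\end{theorem}

Neither the range of $\alpha$ nor the regularity of the data can be improved. To show this, fix a real, $\Z^2$-periodic function $h\in L^\infty(\R^2)$, $h\neq0$, of mean zero, and consider
\begin{equation}\label{gn}
g_n(x)=\bar g+n^\alpha h(nx).
\end{equation}
Let $\chi\in C^1$ be a periodic solution of $\Delta\chi=h$, and put
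$$\kappa=\int_{[0,1]^2}|\nabla\chi|^2\,dx>0.$$
For $\alpha=1$ the homogenized equation is
\begin{equation}\label{CQ}\tag{$CQ$}
i\partial_tu+\Delta u=\bar g|u|^2u-3\kappa|u|^4u,\qquad u(0)=u_0.
\end{equation}
Its critical regularity is $1/2$. We take data in $\B=B^{1/2}_{2,1}(\R^2)$, which contains $H^s$ for every $s>1/2$.

\begin{theorem}\label{thm:B}
Let $g_n=\bar g+nh(nx)$ and $u_0\in\B$. Let $u$ be the solution of \eqref{CQ}, with maximal forward lifespan $[0,T_+)$.
\begin{enumerate}
\item If $T<T_+$, then for large $n$ the solution $u_n$ of \eqref{NLSn} exists on $[0,T]$, and $u_n\to u$ in $L^\infty_t\B\cap L^4_{t,x}$ on this interval.
\item Suppose that $T_+=\infty$ and $u\in(L^4\cap L^8)([0,\infty)\times\R^2)$, as is the case for small data. Then for large $n$ the solution $u_n$ exists on $[0,\infty)$ and scatters in $\B$, and the convergence holds on $[0,\infty)$.
\end{enumerate}
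\end{theorem}

Let $\Sigma_n(u_0)\in[0,\infty]$ be the $L^4_{t,x}$ norm of $u_n$ over its maximal forward lifespan.

\begin{theorem}\label{thm:C}
Let $g_n$ be given by \eqref{gn} and let $s\geq0$. If $s<\alpha/2$ or $\alpha>1$, then $\limsup_{n\to\infty}\Sigma_n(u_0)=\infty$ for all $u_0$ in a dense $G_\delta$ subset of $H^s(\R^2)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha,s\geq0$ and let $g_n$ be given by \eqref{gn}. The following are equivalent.
\begin{enumerate}
\item For every $u_0\in H^s$, the solution $u_n$ is global for large $n$ and converges in $L^4(\R\times\R^2)$ to the solution of \eqref{NLS}.
\item $\alpha<1$ and $s\geq\alpha/2$.
\end{enumerate}
\end{corollary}

\begin{remark}
The main theorem of \cite{N} is contained in the case $\alpha=0$ of Theorem \ref{thm:A}. As there, no sign condition is imposed on $g_n$.
\end{remark}

The main idea is to measure regularity in time. A rough coefficient destroys spatial regularity, but it commutes with temporal frequency projections. If the frequency of the coefficient exceeds the square root of every temporal frequency in an interaction, then one of the waves is far from the characteristic paraboloid, and we gain a full derivative. Otherwise bilinear estimates recover $\alpha$ derivatives. Trading spatial for temporal derivatives goes back to Kato \cite{Kato} and Pecher \cite{Pecher}. Non-resonance of a high frequency coefficient is used in \cite{N} and, for a singular coefficient on the line, in \cite{BCN}.

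At $\alpha=1$ the large data problem is not perturbative. A wave of frequency $n$ crosses the bulk of the solution in time $1/n$ and meets a potential of size $n$, so shortening the time interval does not help. We use instead that this potential is real and almost preserves frequencies modulo $2\pi n\Z^2$. The argument relies on an exponential weight of the kind used by Doi \cite{Doi}. The endpoint bilinear estimates come from a two-particle flux identity, following \cite{CGT,PV,IT}. The quintic term is identified by Tartar's method of oscillating test functions \cite{MT}. The use of rescaled and widely separated data in Theorem \ref{thm:C} was proposed in \cite{N}.

As in \cite{N}, the global control of \eqref{NLS} comes from the following result.

\begin{theorem}[Dodson, \cite{Dodson}]\label{thm:D}
For every $u_0\in L^2(\R^2)$, \eqref{NLS} has a unique solution in $C_tL^2_x\cap L^4(\R\times\R^2)$.
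\end{theorem}

Section 2 collects linear estimates, and Section 3 develops well-posedness and stability for coefficients in $\G^\alpha$. The three theorems are proved in Sections 4, 5 and 6. Section 7 contains examples and the proof of Corollary \ref{cor}.

\subsection{Further questions}
For $\alpha=1$, the limit \eqref{CQ} is established in $H^s$ for $s>1/2$, and Theorem \ref{thm:C} applies for $s<1/2$. We do not know whether $\B$ can be replaced by $H^{1/2}$ in Theorem \ref{thm:B}. Our proof uses the embedding $\B\subset L^2_{x_1}L^\infty_{x_2}$, which fails for $H^{1/2}$. Also, Theorem \ref{thm:C} concerns the norm over the whole lifespan. It does not establish the blow-up in short time envisaged in \cite{N}.

\section{Preliminaries}

We write $F(u)=|u|^2u$. The norm $\|\cdot\|_p$ is that of $L^p(\R\times\R^2)$; spatial norms carry the subscript $x$. The frequencies $\lambda,\mu,\nu,\Lambda,K,N$ range over $1,2,4,\dots$. By time reversal it suffices to treat positive times.

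Fix a smooth function $m:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and is supported in $[0,2]$. Let $P_{\leq N}$ and $S_{\leq\lambda}$ have symbols $m(|\xi|/N)$ and $m(|\tau|^{1/2}/\lambda)$, where $(\tau,\xi)$ is dual to $(t,x)$. Put $S_1=S_{\leq1}$ and $S_\lambda=S_{\leq\lambda}-S_{\leq\lambda/2}$ for $\lambda>1$, and define $P_N$ likewise. Then
$$S_\lambda e^{it\Delta}f=e^{it\Delta}P_\lambda f,\qquad \|f\|_\B=\sum_NN^{1/2}\|P_Nf\|_{L^2_x}.$$
The retarded Duhamel operator
$$\I f(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}f(t')\,dt'$$
commutes with all these projections.

We use the spaces $U=U^2_\Delta$ and $V=V^2_\Delta$ of \cite{KT,HHK}. The space $V$ consists of the right-continuous $u:\R\to L^2_x$ for which
$$\|u\|_V=\|u\|_{L^\infty_tL^2_x}+\sup_{t_0<\dots<t_k}\Big(\sum_j\|e^{-it_j\Delta}u(t_j)-e^{-it_{j-1}\Delta}u(t_{j-1})\|_{L^2_x}^2\Big)^{1/2}$$
is finite. Every $u\in V$ scatters in $L^2_x$. An \emph{atom} is a finite sum $\sum_k1_{[t_k,t_{k+1})}e^{it\Delta}\phi_k$ over disjoint, possibly unbounded, intervals, with $\sum\|\phi_k\|_{L^2_x}^2\leq1$. The associated atomic space is $U\subset V$. Both norms are invariant under spacetime translations.

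Let $L^{p,q}_1=L^p_{x_1}L^q_{t,x_2}$ and $L^{p,q}_2=L^p_{x_2}L^q_{t,x_1}$.

\begin{lemma}\label{lem:UV}
Let $u\in V$.
\begin{enumerate}
\item If $1/q+1/r=1/2$ and $q>2$, then $\|u\|_{L^q_tL^r_x}\lesssim\|u\|_V$.
\item Let $2<p<4$, $1/p+1/q=1/2$ and $\theta=2/p-1/2$. Then $\|P_{\leq N}u\|_{L^{p,q}_j}\lesssim N^\theta\|u\|_V$. If $u$ has Fourier support in $|\xi_j|\sim|\xi|\sim N$, then $\|u\|_{L^{q,p}_j}\lesssim N^{-\theta}\|u\|_V$.
\item If $u$ has Fourier support in $|\tau+|\xi|^2|\gtrsim N^2$, then $\|u\|_2\lesssim N^{-1}\|u\|_V$.
\item If $f\in L^{4/3}(\R\times\R^2)$, then $\I f\in U\cap C_tL^2_x$ and
$$\|\I f\|_V\lesssim\sup_{v\ \mathrm{atom}}|\langle f,v\rangle|,\qquad\|\I f\|_U\lesssim\sup_{\|v\|_V\leq1}|\langle f,v\rangle|\lesssim\|f\|_{4/3}.$$
\end{enumerate}
\end{lemma}

For free solutions, (1) is the Strichartz estimate and (2) is the lateral Strichartz estimate of \cite[Section 7]{BIKT}. They pass to $V$ through the embedding of $V^2$ into $U^p$ for $p>2$. For this embedding and for (3) and (4), see \cite[Section 2]{HHK}.

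Let $V_\lambda$ consist of those $u\in V$ whose temporal frequencies lie in the support of the symbol of $S_\lambda$. For $\lambda\geq8$, a smooth angular partition of unity gives
$$\tilde P_\lambda:=P_{\leq4\lambda}-P_{\leq\lambda/8}=\sum_{e\in\{\pm e_1,\pm e_2\}}R_e,$$
where the symbol of $R_e$ is supported in $\{\xi\cdot e\geq\lambda/16,\ |\xi|\leq8\lambda\}$. We decompose $u\in V_\lambda$ in two ways:
\begin{equation}\label{dec}
u=P_{\leq4\lambda}u+\sum_{N\geq8\lambda}w_N,\qquad u=\sum_eR_eu+\sum_{N\geq\lambda}w_N\quad(\lambda\geq8).
\end{equation}
Here $w_N=P_Nu$ for $N\geq8\lambda$, $w_\lambda=P_{\leq\lambda/8}u$, and $w_{2\lambda}=w_{4\lambda}=0$.

\begin{lemma}
Let $u\in V_\lambda$ and $v\in V_\mu$ have $V$ norm at most $1$, with $\mu\leq\lambda$. Then
\begin{align}
\|w_N\|_{L^r_tL^2_x}&\lesssim\lambda^{1-2/r}N^{-1}&&(2\leq r\leq\infty),\label{ell}\\
\|w_N\|_{L^{p,q}_j}&\lesssim\lambda^{2/p}N^{-1/2}&&(1/p+1/q=1/2),\label{lat}\\
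\|u\|_{L^r_tL^6_x}&\lesssim\lambda^{2/3-2/r}&&(3\leq r\leq\infty),\label{L6}\\
\|uv\|_2&\lesssim_\theta(\mu/\lambda)^\theta&&(0<\theta<1/2).\label{bil}
\end{align}
\end{lemma}

\begin{proof}
On the Fourier support of $w_N$ we have $|\tau|\leq4\lambda^2$, $|\xi|\leq2N$ and $|\tau+|\xi|^2|\gtrsim N^2$. Thus $\|w_N\|_2\lesssim N^{-1}$, and Bernstein's inequality gives \eqref{ell} and \eqref{lat}. The $L^3_tL^6_x$ Strichartz estimate and Bernstein's inequality in time give \eqref{L6}.

For $\lambda<8$, \eqref{bil} follows from the $L^4$ estimate. Otherwise take $p,q$ as in Lemma \ref{lem:UV}(2). By that lemma, \eqref{dec} and \eqref{lat}, we have $\|v\|_{L^{p,q}_j}\lesssim\mu^\theta$ for both $j$, and $\|u\|_{L^{q,p}_1+L^{q,p}_2}\lesssim\lambda^{-\theta}$. Now apply H\"older's inequality.
\end{proof}

For $0\leq s<1/2$ we define the Banach space $X^s\subset V$ by
$$\|u\|_{X^s}=\|u\|_V+\Big(\sum_\lambda\lambda^{2s}\|S_\lambda u\|_V^2\Big)^{1/2}.$$
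Then $\|e^{it\Delta}f\|_{X^s}\sim\|f\|_{H^s}$. By \eqref{ell},
\begin{equation}\label{emb}
\|P_NS_\lambda u\|_{L^\infty_tL^2_x}\lesssim\min\{1,\lambda/N\}\|S_\lambda u\|_V.
\end{equation}
For $s>0$, Schur's test therefore shows that $X^s\subset L^\infty_tH^s_x$ and that $\sum S_\lambda u$ converges in this space. Each $S_\lambda u$ is bounded in $H^{3/4}$, and is continuous and scatters in $L^2_x$. Hence for $s>0$ the elements of $X^s$ are continuous and scatter in $H^s$.

Finally, we recall the theory for a fixed coefficient $g\in L^\infty$ from \cite[Theorems 3.1 and 3.4]{N}. Each $L^2$ datum has a unique maximal solution in $C_tL^2_x\cap L^4_{t,\mathrm{loc}}L^4_x$, which is global if its $L^4$ norm is finite. Moreover, the following \emph{$L^2$ stability} holds. Let $\tilde u$ obey given bounds in $L^\infty_tL^2_x\cap L^4$ on an interval, and solve the equation up to an error which is small in $L^{4/3}$. Then solutions with data $L^2$-close to $\tilde u(0)$ exist on that interval and are $L^4$-close to $\tilde u$.

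If $g$ is also real, the equation is locally well-posed in $H^1$, with conservation of mass and of the energy
$$\mathcal E_g(u)=\int\tfrac12|\nabla u|^2+\tfrac14g|u|^4\,dx;$$
see \cite[Section 4.3]{Caz}. The $H^1$ and $L^2$ lifespans coincide. Indeed, the Gagliardo--Nirenberg inequality gives $\|u\|_{L^4_x}^4\leq\eps\|\nabla u\|_{L^2_x}^2+C_\eps$ on compact subsets of $L^2_x$, so on such sets the energy controls the $H^1$ norm.

\section{Well-posedness and stability}

We begin with the interactions that are non-resonant.

\begin{lemma}\label{lem:quad}
Let $g\in L^\infty(\R^2)$ and $\lambda_1\geq\lambda_2\geq\lambda_3\geq\lambda_4$, and put $g^\lo=P_{\leq2^7\lambda_1}g$. Let $v_j\in V_{\lambda_j}$ with $\|v_j\|_V\leq1$. Let $\Pi$ be the product of $v_1,\dots,v_4$, any of which may be conjugated. For $K>2^7\lambda_1$,
\begin{equation}\label{high}
\int_\R\Big|\int(P_Kg)\,\Pi\,dx\Big|\,dt\lesssim K^{-1}\|P_Kg\|_{L^\infty_x}(\lambda_3\lambda_4)^{1/2}.
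\end{equation}
If $\lambda_1\geq16\lambda_2$, then for every interval $I$,
\begin{equation}\label{osc}
\Big|\int_I\!\int g\,\Pi\,dx\,dt\Big|\lesssim\frac{(\lambda_2\lambda_3\lambda_4)^{2/3}}{\lambda_1^2}\Big(\|g^\lo\|_{L^\infty_x}+\sum_{K>2^7\lambda_1}\frac{\lambda_1}K\|P_Kg\|_{L^\infty_x}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $G_K(t)=\int(P_Kg)\Pi\,dx$. This integral vanishes if every $v_j$ is replaced by $P_{\leq K/32}v_j$. So $G_K$ is a sum of four terms, each with one factor $P_{>K/32}v_j$ and three factors of the form $v_i$ or $P_{\leq K/32}v_i$. We estimate the first factor by \eqref{ell} and the other three by \eqref{L6}.

Start from $1/r=1/2$ in \eqref{ell} and $1/r=1/3$ in \eqref{L6}; these four values add up to $3/2$. Now decrease $1/r$ by $1/4$ for the factors with indices $3$ and $4$. This costs $(\lambda_3\lambda_4)^{1/2}$, and H\"older's inequality gives \eqref{high}.

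Taking all $r=\infty$ instead gives
$$\|G_K\|_{L^\infty_t}\lesssim K^{-1}\|P_Kg\|_{L^\infty_x}\,\lambda_1(\lambda_2\lambda_3\lambda_4)^{2/3}.$$
Placing $v_1$ in $L^\infty_tL^2_x$, we also have $\|\Pi\|_{L^\infty_tL^1_x}\lesssim(\lambda_2\lambda_3\lambda_4)^{2/3}$. Together these bound $G(t)=\int g\Pi\,dx$ by $\lambda_1^2$ times the right side of \eqref{osc}. If $\lambda_1\geq16\lambda_2$, then $\hat G$ is supported in $|\tau|\sim\lambda_1^2$. Hence $G$ has a primitive bounded by $C\lambda_1^{-2}\|G\|_{L^\infty_t}$, which proves \eqref{osc}.
\end{proof}

For $g\in L^\infty$ and an interval $I$, put
$$\NN_{g,I}(u_1,u_2,u_3)=\I(1_I\,g\,u_1\bar u_2u_3).$$
In the rest of this section and in the next, $0\leq\alpha<1$ and $s=\alpha/2$.

\begin{proposition}\label{prop:tri}
Uniformly in $I$,
\begin{equation}\label{tri}
\|\NN_{g,I}(u_1,u_2,u_3)\|_{X^s}\lesssim\|g\|_{\G^\alpha}\prod_{j=1}^3\|u_j\|_{X^s}.
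\end{equation}
Moreover, given $u_1\in X^s$ and $\eps>0$, there exist $K$ and $\varrho\in L^4(\R\times\R^2)$ such that for all $g,I,u_2,u_3$,
\begin{equation}\label{cpt}
\|\NN_{g,I}(u_1,u_2,u_3)\|_{X^s}\leq\big(\eps\|g\|_{\G^\alpha}+\|1_I\varrho\,P_{\leq K}g\|_4\big)\|u_2\|_{X^s}\|u_3\|_{X^s}.
\end{equation}
The same holds with the roles of the three arguments permuted.
\end{proposition}

\begin{proof}
Fix $s<\theta<1/2$. In the setting of Lemma \ref{lem:quad},
\begin{equation}\label{quad}
\Big|\int_I\!\int g\,\Pi\,dx\,dt\Big|\lesssim\|g\|_{\G^\alpha}\lambda_1^{2s}\prod_{j=2}^4(\lambda_j/\lambda_1)^\theta.
\end{equation}
For $\lambda_1\geq16\lambda_2$ this follows from \eqref{osc}, since $\alpha<1$. For $\lambda_1\leq8\lambda_2$ we treat $g-g^\lo$ by summing \eqref{high}. We treat $g^\lo$ using $\|\Pi\|_1\leq\|v_1v_3\|_2\|v_2v_4\|_2$ and \eqref{bil}.

The norm in \eqref{tri} is at most $2\sum_{\mu_0}\mu_0^s\|S_{\mu_0}\NN_{g,I}\|_V$. Expand $u_j=\sum_{\mu_j}S_{\mu_j}u_j$, which converges in $L^4$, and put $c_j(\mu)=\mu^s\|S_\mu u_j\|_V$. Let $\lambda_1\geq\dots\geq\lambda_4$ be the rearrangement of $\mu_0,\dots,\mu_3$. Then
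$$\mu_0^s(\mu_1\mu_2\mu_3)^{-s}\leq\lambda_1^s(\lambda_2\lambda_3\lambda_4)^{-s}.$$
By Lemma \ref{lem:UV}(4) and \eqref{quad}, the term indexed by $(\mu_0,\dots,\mu_3)$ therefore contributes at most
$$C\|g\|_{\G^\alpha}(\lambda_4/\lambda_1)^{2\delta}c_1(\mu_1)c_2(\mu_2)c_3(\mu_3),\qquad2\delta=\theta-s.$$
By Schur's test, $\sum_{\mu_0,\dots,\mu_3}(\lambda_4/\lambda_1)^\delta c_2(\mu_2)c_3(\mu_3)\lesssim\|c_2\|_{\ell^2}\|c_3\|_{\ell^2}$. This proves \eqref{tri}.

For \eqref{cpt}, normalize $u_2$ and $u_3$. The terms with $\lambda_1>\Lambda$ contribute at most
$$C\|g\|_{\G^\alpha}\sup_\mu\,\min\{1,\mu/\Lambda\}^\delta c_1(\mu),$$
which is at most $\frac\eps2\|g\|_{\G^\alpha}$ for large $\Lambda$. Finitely many terms remain. By \eqref{high}, the part $P_{>K}g$ contributes to them at most $C(\Lambda,u_1)K^{\alpha-1}\|g\|_{\G^\alpha}$, which is at most $\frac\eps2\|g\|_{\G^\alpha}$ for large $K$. For $P_{\leq K}g$ we use H\"older's inequality in $L^4$, and take $\varrho=C_\Lambda\sum_{\mu\leq\Lambda}|S_\mu u_1|$.
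\end{proof}

If $g\in\G^\alpha$, then \eqref{cpt} shows that $\NN_{P_{\leq N}g,I}(u_1,u_2,u_3)$ is Cauchy in $X^s$ as $N\to\infty$. We define $\NN_{g,I}(u_1,u_2,u_3)$ to be the limit. This is consistent for bounded $g$, and Proposition \ref{prop:tri} extends to all $g\in\G^\alpha$.

\begin{definition}[Solution]\label{def:sol}
A solution on $[0,\infty)$ with coupling function $g\in\G^\alpha$ and datum $u_0\in H^s$ is the restriction to $t\geq0$ of a function $u\in X^s$ satisfying
$$u=e^{it\Delta}u_0+\NN_{g,[0,\infty)}(u,u,u).$$
\end{definition}

By \eqref{tri} and the contraction principle, a solution exists if $\|g\|_{\G^\alpha}\|u_0\|_{H^s}^2$ is small.

\begin{theorem}[Stability]\label{thm:stab}
Solutions are unique. Suppose that $g_n$ is bounded in $\G^\alpha$ and converges to $g$ in distributions, and let $u$ be a solution with coupling function $g$. Then for large $n$ there is a solution $u_n$ with coupling function $g_n$ and the same datum, and $u_n\to u$ in $X^s$.
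\end{theorem}

\begin{proof}
Let $I=[0,\infty)$ and $\|g'\|_{\G^\alpha}\leq A$. Let $L$ be a sum of three real-linear operators, each obtained by freezing two arguments of $\NN_{g',I}$ at given elements of $X^s$. We claim that $1-L$ is invertible, uniformly in $g'$.

By \eqref{cpt} and the bound $\|P_{\leq K}g'\|_{L^\infty_x}\leq AK^\alpha$, we can divide $I$ into consecutive intervals $I_1,\dots,I_J$, independent of $g'$, so that the corresponding operators $L_k$ have norm at most $1/2$. Since $L_kw$ vanishes to the left of $I_k$, we have $L_jL_k=0$ for $j<k$. Hence
$$1-L=(1-L_1)\cdots(1-L_J)\quad\text{and}\quad\|(1-L)^{-1}\|\leq2^J.$$
The difference of two solutions satisfies $(1-L)w=0$ for such an $L$. This proves uniqueness.

The equation for $w=u_n-u$ is
$$(1-L^{(n)})w=\NN_{g_n-g,I}(u,u,u)+\mathcal Q_n(w).$$
Here $L^{(n)}$ is the linearization of $\NN_{g_n,I}$ at $u$, and $\mathcal Q_n$ collects the terms that are quadratic or cubic in $w$. Being bounded in $\G^\alpha$, the sequence $g_n$ converges in $\mathcal S'$. So for fixed $K$, $P_{\leq K}(g_n-g)$ tends to zero pointwise and boundedly. By \eqref{cpt} and dominated convergence, $\eps_n:=\|\NN_{g_n-g,I}(u,u,u)\|_{X^s}\to0$. By the claim and \eqref{tri}, for large $n$ we can solve for $w$ by contraction in the ball of radius $2^{J+1}\eps_n$.
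\end{proof}

\section{Proof of Theorem \ref{thm:A}}

In order to apply Theorem \ref{thm:stab}, we must place Dodson's solution in $X^s$.

\begin{lemma}\label{lem:pers}
Let $u_0\in H^s$. Let $u$ be the solution of \eqref{NLS} for $t\geq0$, and let $u=e^{it\Delta}u_0$ for $t<0$. Then $u\in X^s$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:D}, $f=\bar g1_{[0,\infty)}F(u)$ belongs to $L^{4/3}$. Thus $u=e^{it\Delta}u_0+\I f\in V$. The Littlewood--Paley inequality in time and Minkowski's inequality give $\sum_\lambda\|S_\lambda f\|_{4/3}^2\lesssim\|f\|_{4/3}^2$. This settles the case $s=0$.

Let $s>0$. For $\sigma>0$, the function $w_\sigma=u(\cdot+\sigma)-u$ satisfies
\begin{align*}
w_\sigma={}&e^{it\Delta}(e^{i\sigma\Delta}-1)u_0+\bar g\,\I\big(1_{[-\sigma,0)}F(u(\cdot+\sigma))\big)\\
&+\bar g\,\I\big(1_{[0,\infty)}(F(u+w_\sigma)-F(u))\big).
\end{align*}
Divide $[0,\infty)$ into intervals on which $u$ and $u(\cdot+\sigma)$ are small in $L^4$. Their number is bounded independently of $\sigma$, so Lemma \ref{lem:UV} gives
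$$\|w_\sigma\|_V\lesssim_u\|(e^{i\sigma\Delta}-1)u_0\|_{L^2_x}+\|1_{[0,\sigma]}u\|_4^3.$$
For small $\sigma$, the local theory and a splitting of $u_0$ at frequency $\sigma^{-1/2}$ yield
$$\|1_{[0,\sigma]}u\|_4\leq2\|1_{[0,\sigma]}e^{it\Delta}u_0\|_4\lesssim\sigma^{s/2}\|u_0\|_{H^s}.$$
With Plancherel's theorem, we obtain $\int_0^\infty\sigma^{-1-s}\|w_\sigma\|_V^2\,d\sigma<\infty$.

For $\lambda>1$ the kernel $k_\lambda$ of $S_\lambda$ has mean zero. Hence $\|S_\lambda u\|_V^2\lesssim\int|k_\lambda(\sigma)|\,\|w_{|\sigma|}\|_V^2\,d\sigma$. Since $\sum_\lambda\lambda^{2s}|k_\lambda(\sigma)|\lesssim|\sigma|^{-1-s}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The direct statement follows from Lemma \ref{lem:pers}, Theorem \ref{thm:stab} with $g=\bar g$, and the properties of $X^s$ recorded in Section 2.

For the converse, note that $g_n$ is sequentially precompact in distributions. Let $g\in\G^\alpha$ be the limit of a subsequence. Let $u_0$ be a nonzero multiple of $e^{-|x|^2}$, so small that a solution with coupling function $g$ exists. By Theorem \ref{thm:stab}, this solution is the limit of $u_n$ along the subsequence. It therefore equals the smooth solution $u$ of \eqref{NLS}, and so $(g-\bar g)F(u)=0$ in distributions for $t>0$. On any given ball, $F(u)$ has no zeros for small $t$. Hence $g=\bar g$.
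\end{proof}

\section{Proof of Theorem \ref{thm:B}}

In this section $g_n=\bar g+nh(nx)$, and $n\geq1$ is allowed to be real. Constants may depend on $h$ and $\bar g$. Since $h$ has mean zero,
\begin{equation}\label{gfacts}
P_{\leq K}g_n=\bar g\ \text{ for }K\leq n,\qquad\|g_n\|_{L^\infty_x}\lesssim n.
\end{equation}
Consequently $\|P_{\leq K}g_n\|_{L^\infty_x}\lesssim K$ and $\sum_KK^{-1}\|P_Kg_n\|_{L^\infty_x}\lesssim1$.

We use the standard local theory for \eqref{CQ}; see \cite{CW} and \cite[Chapter 4]{Caz}. The equation is locally well-posed in $H^{1/2}$, and solutions lie in $L^4\cap L^8$ on compact time intervals. Regularity in $H^1$ persists throughout the lifespan. Small data give global solutions in $L^4\cap L^8$.

On any interval where $u\in L^4\cap L^8$, the Strichartz estimate gives
$$\|u(t,\cdot+y)-u(t)\|_{L^2_x}\lesssim_u\|u_0(\cdot+y)-u_0\|_{L^2_x}.$$
Recall that $\|f\|_\B\sim\|f\|_{L^2_x}+\int_{|y|\leq1}\|f(\cdot+y)-f\|_{L^2_x}|y|^{-5/2}dy$. By dominated convergence, $u\in C_t\B$ whenever $u_0\in\B$. For the same reason, $u$ scatters in $\B$ under the hypothesis of Theorem \ref{thm:B}(2).

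\subsection{Identification of the limit}

\begin{proposition}\label{prop:H1}
Let $u\in C([0,T];H^1)$ solve \eqref{CQ}. For large $n$, the solution $u_n$ with the same datum exists on $[0,T]$, and $u_n\to u$ in $C([0,T];H^\sigma)$ for every $\sigma<1$.
\end{proposition}

\begin{proof}
Put $\psi_n=n^{-1}\chi(nx)$ and $b_n=\nabla\psi_n$. Then $g_n=\bar g+\operatorname{div}b_n$. Moreover $b_n\to0$ and $|b_n|^2\to\kappa$ weak-$*$ in $L^\infty$. Integration by parts gives
$$\Big|\int(\operatorname{div}b_n)|f|^4dx\Big|\lesssim\|\nabla f\|_{L^2_x}\|f\|_{L^6_x}^3,\qquad\|g_nF(f)\|_{H^{-1}}\lesssim\|f\|_{H^1}^3.$$
By conservation of mass and energy, $\|u_n(t)\|_{H^1}\lesssim_{u_0}1+\|u_n(t)\|_{L^6_x}^3$.

Let $A=1+\sup_{[0,T]}\|u(t)\|_{L^6_x}$. Let $T_n$ be the first time in $[0,T]$ at which $\|u_n(t)\|_{L^6_x}=A$, and put $T_n=T$ if there is none. By the bound above, $u_n$ exists on $[0,T_n]$. The functions $v_n(t)=u_n(\min\{t,T_n\})$ are bounded in $L^\infty_tH^1_x$, and $\partial_tv_n$ is bounded in $L^\infty_tH^{-1}_x$. So every sequence $n\to\infty$ has a subsequence along which $T_n\to T_*$ and $v_n\to v$ in $C([0,T];L^r_{\mathrm{loc}})$ for all $r<\infty$.

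Let $\varphi\in C_c^\infty((0,T_*)\times\R^2)$. Test \eqref{NLSn} against $\psi_n\varphi$ and integrate by parts in $\partial_tu_n$, $\Delta u_n$ and $\operatorname{div}b_n$. Every term in which $\psi_n$ is not differentiated is $O(1/n)$, so
$$\iint(b_n\cdot\nabla u_n)\varphi=\iint|b_n|^2F(u_n)\varphi+O(1/n).$$
Thus $b_n\cdot\nabla u_n\to\kappa F(v)$ weakly in $L^2_{\mathrm{loc}}$. It follows that
\begin{align*}
\iint(\operatorname{div}b_n)F(u_n)\varphi={}&-\iint\big(2|u_n|^2\,b_n\cdot\nabla u_n+u_n^2\,\overline{b_n\cdot\nabla u_n}\big)\varphi\\
&-\iint F(u_n)\,b_n\cdot\nabla\varphi\ \longrightarrow\ -3\kappa\iint|v|^4v\,\varphi.
\end{align*}
So $v\in L^\infty_tH^1_x$ solves \eqref{CQ} on $[0,T_*]$. Such solutions are unique by the Strichartz estimate, whence $v(t)=u(\min\{t,T_*\})$.

Since $v_n(t)$ and $v(t)$ have the same mass, $v_n\to v$ in $C([0,T];L^2)$. By interpolation the convergence holds in $C([0,T];H^\sigma)$ for $\sigma<1$, and hence in $C([0,T];L^6)$. In particular $\|u_n(T_n)\|_{L^6_x}<A$ for large $n$, so $T_n=T$.
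\end{proof}

To reach critical data and infinite times, we need Lipschitz bounds for the flow that are uniform in $n$.

\subsection{Endpoint spaces}
Our first task is to obtain \eqref{bil} with $\theta=1/2$. For $z\in L^\infty_tL^2_x(\R\times\R^d)$ with bounded spatial frequencies and $(i\partial_t+\Delta)z\in L^1_{t,\mathrm{loc}}L^2_x$, put
$$[z]^2=\|z\|_{L^\infty_tL^2_x}^2+\|z\,(i\partial_t+\Delta)z\|_{L^1_{t,x}}.$$
For $d=2$, let $\mathcal W_\nu$ be the set of $z$ with $[z]\leq1$ whose Fourier support lies in $\{\xi\cdot e\geq\nu/16,\ |\xi|\leq8\nu\}$ for some $e\in\{\pm e_1,\pm e_2\}$. Define
$$\|a\|_{M_\lambda}=\sup_{\nu\geq\lambda}\,\sup_{z\in\mathcal W_\nu}\nu^{1/2}\|az\|_2.$$
This norm is translation invariant, increases with $|a|$, and decreases with $\lambda$.

\begin{lemma}\label{lem:M}
We have $\|a\|_{M_\lambda}\lesssim\max_j\|a\|_{L^{2,\infty}_j}$. If $a$ has Fourier support in $|\xi|\leq8\mu$, then $\|a\|_{M_{2^8\mu}}\lesssim\mu^{1/2}[a]$.
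\end{lemma}

\begin{proof}
Let $e\in\R^d$ be a unit vector, and suppose that $\xi\cdot e\sim\nu$ on the Fourier support of $\Psi$. We claim that
\begin{equation}\label{flux}
\nu\sup_y\int_\R\int_{x\cdot e=y}|\Psi|^2\lesssim[\Psi]^2.
\end{equation}
We may take $e=e_1$ and prove the bound at $y=0$. Put $J(t,y)=2\Im\int_{x_1=y}\bar\Psi\,\partial_1\Psi$. Differentiating the mass in $\{x_1>y\}$ shows that $|\int_{-T}^TJ(t,y)\,dt|\leq2[\Psi]^2$ for all $T$ and $y$.

Let $\zeta$ be a real Schwartz function with $\zeta(0)=1$ and with $\hat\zeta$ supported close to $0$. Then $\xi_1\sim\nu$ also on the Fourier support of $\Psi'=\zeta(\nu x_1)\Psi$. By Plancherel's theorem,
$$\nu\int_{-T}^T\!\int|\Psi'|^2\lesssim2\Im\int_{-T}^T\!\int\overline{\Psi'}\,\partial_1\Psi'=\int\zeta(\nu y)^2\int_{-T}^TJ(t,y)\,dt\,dy\lesssim\nu^{-1}[\Psi]^2.$$
Bernstein's inequality in $x_1$ now gives \eqref{flux}. The first assertion follows from \eqref{flux} and H\"older's inequality.

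For the second, let $z\in\mathcal W_\nu$ with $\nu\geq2^8\mu$, say with $e=e_1$. The function $\Psi(t,x,y)=z(t,x)a(t,y)$ on $\R\times\R^4$ satisfies $[\Psi]\leq[z][a]$. Applying \eqref{flux} in the direction of $(e_1,-e_1)$, we get
$$\nu\int|z(t,x_1,x_2)|^2|a(t,x_1,y_2)|^2\,dx_1\,dx_2\,dy_2\,dt\lesssim[a]^2.$$
It remains to use $\sup_{y_2}|a|^2\lesssim\mu\int|a|^2dy_2$.
\end{proof}

For $u\in V_\lambda$ define
$$\|u\|_{Z_\lambda}=\|u\|_V+\lambda^{-1/2}\|u\|_{M_{2^8\lambda}}+\lambda^{1/2}\sup_{\|a\|_{M_\lambda}\leq1}\|au\|_2,$$
where the last term is omitted if $\lambda<8$. Convolution with a finite measure on $\R\times\R^2$ is bounded on $Z_\lambda$. For $\mu\leq\lambda$ we have
\begin{equation}\label{bilZ}
\|uv\|_2\lesssim(\mu/\lambda)^{1/2}\|u\|_{Z_\lambda}\|v\|_{Z_\mu}.
\end{equation}
This holds by definition if $\lambda\geq2^8\mu$, and by the $L^4$ estimate otherwise.

\begin{lemma}\label{lem:Z}
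Let $u\in U$. Then $\|S_\lambda u\|_{Z_\lambda}\lesssim\|u\|_U$, and also $\|u\|_{Z_\lambda}\lesssim\|u\|_U$ if $u\in V_\lambda$. For $\lambda\geq8$, $a\in L^4$ and $f\in L^2$,
\begin{equation}\label{double}
\|S_\lambda\I(af)\|_{Z_\lambda}\lesssim\lambda^{-1/2}\|a\|_{M_\lambda}\|f\|_2.
\end{equation}
\end{lemma}

\begin{proof}
First let $u\in V_\lambda$, and consider the pieces $w_N$ in \eqref{dec}. By Lemma \ref{lem:M} and \eqref{lat},
$$\|w_N\|_{M_{2^8\lambda}}\lesssim\lambda N^{-1/2}\|u\|_V.$$
The function $z=e^{3iNx_1}w_N$ has the Fourier support required in $\mathcal W_N$, and $[z]\lesssim N\|w_N\|_2\lesssim\|u\|_V$. Therefore
$$\|aw_N\|_2\lesssim N^{-1/2}\|a\|_{M_\lambda}\|u\|_V.$$
Summing over $N$ gives $\|u\|_{Z_\lambda}\lesssim\|u\|_V+p_\lambda(u)$, where
$$p_\lambda(u)=\lambda^{-1/2}\|P_{\leq4\lambda}u\|_{M_{2^8\lambda}}+\lambda^{1/2}\sum_e\sup_{\|a\|_{M_\lambda}\leq1}\|aR_eu\|_2.$$
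The sum over $e$ is omitted for $\lambda<8$. For $\lambda\geq8$ the same bounds and Lemma \ref{lem:M} also give
\begin{equation}\label{Zbr}
\|u\|_{Z_\lambda}\lesssim\|u\|_V+\sum_e[R_eu].
\end{equation}

By Lemma \ref{lem:M} and the definition of $M_\lambda$, we have $p_\lambda(e^{it\Delta}\phi)\lesssim\|\phi\|_{L^2_x}$. Each term of $p_\lambda$ is a supremum of weighted $L^2$ norms, so $p_\lambda\lesssim1$ on atoms. Since $p_\lambda$ is translation invariant, $p_\lambda(S_\lambda u)\lesssim p_\lambda(u)\lesssim\|u\|_U$. This proves the first two assertions.

Now let $u=S_\lambda\I(af)$ with $\|a\|_{M_\lambda}=\|f\|_2=1$. For an atom $v$ we have $|\langle af,S_\lambda v\rangle|\leq\|aS_\lambda v\|_2\lesssim\lambda^{-1/2}$. Thus $\|u\|_V\lesssim\lambda^{-1/2}$. The function $z=R_eu$ solves $(i\partial_t+\Delta)z=k*(af)$ for a kernel with $\|k\|_1\lesssim1$. We have $[z]<\infty$, because $z\in L^4$ and $af\in L^{4/3}$. By the Cauchy--Schwarz inequality and the translation invariance of $M_\lambda$,
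$$[z]^2\lesssim\lambda^{-1}+\lambda^{-1/2}[z].$$
Hence $[z]\lesssim\lambda^{-1/2}$, and \eqref{Zbr} gives \eqref{double}.
\end{proof}

Let $Z\subset V$ be the Banach space with norm $\|u\|_Z=\sum_\lambda\lambda^{1/2}\|S_\lambda u\|_{Z_\lambda}$. Then $\|e^{it\Delta}f\|_Z\sim\|f\|_\B$. By \eqref{emb}, $Z$ embeds in $L^\infty_t\B\cap L^4$, and its elements are continuous and scatter in $\B$.

\subsection{Nonlinear estimates}

\begin{proposition}\label{prop:triZ}
Uniformly in $n$ and $I$, the map $\NN_{g_n,I}:Z\times Z\times Z\to Z$ is bounded.
\end{proposition}

\begin{proof}
By the triangle inequality, it suffices to consider single dyadic pieces $u_j\in Z_{\mu_j}$ of norm $\mu_j^{-1/2}$. Conjugation plays no role, so we label them with $\mu_1\geq\mu_2\geq\mu_3$. We must sum $\mu_0^{1/2}\|S_{\mu_0}\NN_{g_n,I}\|_{Z_{\mu_0}}$ over $\mu_0$. Let $\lambda_1\geq\dots\geq\lambda_4$ be the rearrangement of $\mu_0,\dots,\mu_3$, so that
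$$\mu_0^{1/2}(\mu_1\mu_2\mu_3)^{-1/2}=\mu_0(\lambda_1\lambda_2\lambda_3\lambda_4)^{-1/2}.$$
There are three types of terms. For the first two we bound the $Z_{\mu_0}$ norm by the $U$ norm and use Lemma \ref{lem:UV}(4).

\emph{Type I: $\lambda_1\geq16\lambda_2$.} By \eqref{osc}, the term is at most
\begin{equation}\label{typeI}
C\frac{\mu_0}{\lambda_1}\prod_{j=2}^4(\lambda_j/\lambda_1)^{1/6}.
\end{equation}
This is summable in $\mu_0$.

\emph{Type II: $\lambda_1\leq8\lambda_2$, with coefficient $g_n-g_n^\lo$.} Here $\mu_0\leq8\mu_1$. By \eqref{high} the term is $O(\mu_0/\mu_1)$, which is summable.

\emph{Type III: $\lambda_1\leq8\lambda_2$, with coefficient $g_n^\lo$.} Up to conjugations, the forcing is $1_Iu_2f$ with $f=1_Ig_n^\lo u_1u_3$. Since $|g_n^\lo|\lesssim\mu_1$, \eqref{bilZ} gives $\|f\|_2\lesssim1$. If $\mu_0<2^8\mu_2$, the term is at most $C\mu_0^{1/2}\|1_Iu_2\|_4\|f\|_2\lesssim(\mu_0/\mu_2)^{1/2}$, which is summable. Otherwise $\mu_0\sim\mu_1$, and by \eqref{double} the term is at most $C\|1_Iu_2\|_{M_{\mu_0}}\|f\|_2\lesssim1$.
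\end{proof}

From now on $\Phi=e^{it\Delta}\phi$, where $\hat\phi\in C_c^\infty$ and $\|\phi\|_\B\leq A$. We denote the linearization at $\Phi$ by
$$Lw=\I\big(1_Ig_n(2|\Phi|^2w+\Phi^2\bar w)\big).$$

\begin{lemma}\label{lem:small}
The following hold uniformly in $n$.
\begin{enumerate}
\item Let $I=[T,\infty)$, and set one argument of $\NN_{g_n,I}$ equal to $\Phi$. The norm of the resulting bilinear map on $Z$ tends to $0$ as $T\to\infty$.
\item Let $I=[0,T]$. Then $\|\NN_{g_n,I}(\Phi,\Phi,\Phi)\|_Z\to0$ as $T\to0$. There is $C_0=C_0(A)$ such that, for $T$ small depending on $\phi$,
\begin{equation}\label{red}
\|Lw\|_Z\leq\tfrac12\|w\|_Z+C_0\sum_{2^{-10}n<\mu\leq C_0n}n\|1_I\Phi S_\mu w\|_2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that $\Phi_\mu=S_\mu\Phi$ vanishes for $\mu>\Lambda$. In both limits, the norms of each $1_I\Phi_\mu$ in $L^4$, $L^3_tL^6_x$ and $L^{12}_tL^6_x$ tend to $0$. We go through the previous proof with one piece equal to $\Phi_\mu$.

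Restrict the proof of \eqref{high} to $I$. Since $P_{>K/32}\Phi_\mu=0$ there, $\Phi_\mu$ is always measured in $L^3_tL^6_x$ or $L^{12}_tL^6_x$, and we gain a factor $o(1)$. So the terms of type II sum to $o(1)$. Using in addition H\"older's inequality in $L^4$ for $g_n^\lo$, we see that for fixed $\Lambda'$ all terms with $\lambda_1\leq\Lambda'$ are $o(1)$. By \eqref{typeI}, the terms of type I with $\lambda_1>\Lambda'>\Lambda$ sum to $O((\Lambda/\Lambda')^{1/6})$. Since $\Lambda'$ is arbitrary, all terms sum to $o(1)$, except possibly those of type III with $\mu_1>2^{11}\Lambda$. In these, $u_1$ is not a piece of $\Phi$. This proves the first claim in (2).

In the remaining terms, $1_I\Phi_\mu$ is measured either in $L^4$ or in an $M$ norm. Since $|\Phi_\mu(t,x)|\lesssim_\phi(1+|t|+|x|)^{-1}$, Lemma \ref{lem:M} gives $\|1_{[T,\infty)}\Phi_\mu\|_{M_\lambda}\lesssim_\phi T^{-1/2}$. This proves (1).

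For $L$, the remaining terms have $u_1=S_\mu w$ with $\mu>2^{11}\Lambda$, and $\mu/8\leq\mu_0\leq8\mu$. The coefficient $g_n^\lo$ depends only on $\mu$ and $\mu_0$, so we may add the pieces of $\Phi$ back together. By Lemma \ref{lem:M}, $\|\Phi\|_{M_{\mu/8}}\lesssim A$. By \eqref{double}, the term indexed by $(\mu,\mu_0)$ is thus at most
$$CA\|g_n^\lo\|_{L^\infty_x}\|1_I\Phi S_\mu w\|_2.$$
If $\mu\leq2^{-10}n$, then $g_n^\lo=\bar g$ by \eqref{gfacts}. These terms sum to at most $CA\|1_I\Phi\|_4\|w\|_Z=o(1)\|w\|_Z$. If $\mu>C_0n$, the term is at most $CA^2n\mu^{-1/2}\|S_\mu w\|_{Z_\mu}$. These terms sum to at most $CA^2C_0^{-1}\|w\|_Z$. Taking $C_0$ large gives \eqref{red}.
\end{proof}

\subsection{The linearized equation}
The sum in \eqref{red} need not be small. The next proposition controls it.

\begin{proposition}\label{prop:lin}
Let $I=[0,T]$. If $T$ is small and $n$ is large, depending on $\phi$, then $1-L$ is invertible on $Z$, and $\|(1-L)^{-1}\|\leq C(A)$.
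\end{proposition}

\begin{proof}
We prove that $\|w\|_Z\leq C(A)\|(1-L)w\|_Z$. The argument applies equally to $\vartheta L$ for $0\leq\vartheta\leq1$, so invertibility follows by the method of continuity.

Let $\|w\|_Z=1$ and $w_0=(1-L)w$. Constants may depend on $A$, but depend on $\phi$ only where indicated. We write $o(1)$ for quantities that tend to $0$ as $T+1/n\to0$ with $\phi$ fixed, uniformly in $w$. By \eqref{red}, it suffices to show that
\begin{equation}\label{goal}
n\|1_I\Phi S_\mu w\|_2\lesssim\|w_0\|_Z+o(1)\qquad\text{for }2^{-10}n<\mu\leq C_0n.
\end{equation}

\emph{Step 1: localization.} Write $S_\mu=\Theta+\Theta'$, where $\Theta$ is the part with $\tau<0$. By Lemma \ref{lem:UV}(3),
\begin{equation}\label{wrong}
\|\Theta'w\|_2\lesssim n^{-3/2}.
\end{equation}
So $\Theta'$ contributes $o(1)$ to \eqref{goal}.

Let $\mathcal A=\{2^{-13}\leq|\xi|\leq8C_0\}$. Each coset of $2\pi\Z^2$ meets $\mathcal A$ in finitely many vectors, and some unit vector is orthogonal to none of them. By compactness, there are $c>0$ and a finite, smooth, $2\pi\Z^2$-periodic partition of unity with the following property. Each of its elements $\omega$ has a unit vector $e$ such that
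$$|\xi\cdot e|\geq c\quad\text{on }\mathcal A\cap\operatorname{supp}\omega.$$
These choices depend only on $C_0$. Fix such a pair $\omega,e$, and let $\Omega$ be the multiplier with symbol $\omega(\xi/n)$. Then $\Omega f=\sum_{k\in\Z^2}c_kf(\cdot+k/n)$ with rapidly decreasing $c_k$. In particular, $\Omega$ commutes with multiplication by $g_n$.

Put
$$z=\Omega\Theta w_0,\qquad y=\Omega\Theta Lw,\qquad Y=\tilde P_\mu y,$$
so that $\Omega\Theta w=y+z$. By the definition of $Z$, Proposition \ref{prop:triZ} and \eqref{ell},
\begin{equation}\label{sizes}
\begin{gathered}
D:=n\|1_I\Phi z\|_2\lesssim\|w_0\|_Z\lesssim1,\\
\|y\|_{L^\infty_tL^2_x}\lesssim n^{-1/2},\qquad\|y-Y\|_2\lesssim n^{-3/2}.
\end{gathered}
\end{equation}
On the Fourier support of $Y$ we have $|\xi\cdot e|\geq cn$ and $|\xi|\leq8C_0n$. Since we can sum over $\omega$, it remains to prove that $n\|1_I\Phi y\|_2\lesssim D+o(1)$.

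\emph{Step 2: the equation for $y$.} Let $W=2\cdot1_Ig_n|\Phi|^2$ and $W'=1_Ig_n\Phi^2$. Then
\begin{equation}\label{yeq}
(i\partial_t+\Delta)y=W(y+z)+r,
\end{equation}
where
$$r=[\Omega,W]\Theta w+\Omega[\Theta,W]w+\Omega[\Theta,W']\bar w+\Omega\big(W'\,\overline{\Theta'w}\big).$$
We estimate $r$ in $L^1_tL^2_x$. Since $\Omega$ commutes with $g_n$, the operator $[\Omega,W]$ has norm $O_\phi(1)$ on $L^2_x$. The first term is therefore $O_\phi(Tn^{-1/2})$. Next, $\|W(\cdot-\sigma)-W\|_{L^1_tL^\infty_x}\lesssim_\phi n|\sigma|$, and likewise for $W'$. The kernel $k$ of $\Theta$ satisfies $\int|\sigma k(\sigma)|\,d\sigma\lesssim n^{-2}$, so the second and third terms are $O_\phi(n^{-1})$. By \eqref{wrong}, the last term is $O_\phi(T^{1/2}n^{-1/2})$. Hence
\begin{equation}\label{rsmall}
n^{1/2}\|r\|_{L^1_tL^2_x}=o(1).
\end{equation}

\emph{Step 3: weights.} Rotate the coordinates so that $e=e_1$; periodicity is no longer needed. By Bernstein's inequality, $\|\phi\|_{L^2_{x_1}L^\infty_{x_2}}\lesssim A$. So there is a smooth function $\rho(x_1)$, equal to $2\langle x_1\rangle^{-2}$ for large $|x_1|$, with
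$$\rho\geq\sup_{x_2}|\phi|^2+\langle x_1\rangle^{-2},\qquad\int\rho\,dx_1\lesssim1.$$
For small $T$ we have $|\Phi|^2\leq\rho$ on $I$. Thus $|W|\lesssim n1_I|\Phi|\rho^{1/2}\leq n\rho$. For a constant $\Gamma>0$ to be chosen, put
$$\beta(x_1)=\exp\Big(\Gamma\int_{-\infty}^{x_1}\rho\Big),\qquad\|f\|_\sharp^2=\int_I\!\int\beta\rho|f|^2\,dx\,dt,\qquad G=\|\partial_1Y\|_\sharp.$$
Then $1\leq\beta\leq C_\Gamma$, where $C_\Gamma$ denotes constants depending only on $\Gamma$ and $A$.

Let $\varpi$ be $\beta\rho$ or $\beta/\rho$. The quantity $\sup_x\varpi(x+x'/n)/\varpi(x)$ is $O_{\phi,\Gamma}(\langle x'\rangle^2)$, and it tends to $1$ as $n\to\infty$. By Minkowski's inequality and dominated convergence, a multiplier $q(\xi/n)$ with $q\in C_c^\infty$ is therefore bounded on $L^2(\varpi\,dx)$ by a constant depending only on $q$, once $n$ is large. The same holds for $\tilde P_\mu$. Take $q=1/(i\xi_1)$ on $\{|\xi_1|\geq c,\ |\xi|\leq8C_0\}$. With \eqref{sizes}, we obtain
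\begin{equation}\label{YG}
n\|Y\|_\sharp\leq C_1G,\qquad n\|y\|_\sharp\leq C_1G+o(1),
\end{equation}
where $C_1$ does not depend on $\Gamma$.

\emph{Step 4: mass and momentum.} The potential $W$ is real, and $y(t)\to0$ in $L^2_x$ as $t\to-\infty$. So the mass identity for \eqref{yeq}, with \eqref{sizes}, \eqref{rsmall} and \eqref{YG}, gives
\begin{equation}\label{mass}
n\|y\|_{L^\infty_tL^2_x}^2\leq2n\|Wzy\|_1+2n\|ry\|_1\lesssim DG+o(1).
\end{equation}
Let $f=(i\partial_t+\Delta)Y=\tilde P_\mu(W(y+z)+r)$. The weighted momentum identity is
$$\frac d{dt}\int\beta\Im(\bar Y\partial_1Y)=2\int\beta'|\partial_1Y|^2-\frac12\int\beta'''|Y|^2+\Re\int\bar f\,(2\beta\partial_1Y+\beta'Y).$$
We integrate it over $I$. The first term on the right gives $2\Gamma G^2$. The boundary terms are at most $C_\Gamma n\|y\|_{L^\infty_tL^2_x}^2$, which is controlled by \eqref{mass}. The terms containing $\beta'''$ or $r$ are $o(1)$, by \eqref{sizes} and \eqref{rsmall}. For large $n$, \eqref{YG} gives $\|2\partial_1Y+\Gamma\rho Y\|_\sharp\leq3G$. The remaining term is thus at most
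\begin{align*}
3G\,\big\|(\beta/\rho)^{1/2}\tilde P_\mu(W(y+z))\big\|_2&\leq CG\big(n\|y\|_\sharp+C_\Gamma D\big)\\
&\leq C_2G^2+C_\Gamma DG+o(1)G,
\end{align*}
where $C_2$ does not depend on $\Gamma$. Altogether,
$$2\Gamma G^2\leq C_2G^2+C_\Gamma DG+o(1)(1+G).$$
Choosing $\Gamma=C_2$ gives $G\lesssim D+o(1)$. Finally, $n\|1_I\Phi y\|_2\leq n\|y\|_\sharp\lesssim D+o(1)$ by \eqref{YG}.
\end{proof}

\subsection{Conclusion of the argument}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We first prove a uniform local result. Let $f\in\B$ and $A=\|f\|_\B+1$, and let $\delta=\delta(A)>0$ be small. Choose $\phi$ as above with $\|\phi-f\|_\B<\delta$. For a datum $f'$ with $\|f'-f\|_\B<2\delta$, we seek the solution on $I=[0,T_f]$ in the form $\Phi+w$, where
$$w=(1-L)^{-1}\big(e^{it\Delta}(f'-\phi)+\NN_{g_n,I}(\Phi,\Phi,\Phi)+\mathcal Q(w)\big).$$
Here $\mathcal Q$ collects the terms that are quadratic or cubic in $w$. For $T_f$ small and $n$ large, Propositions \ref{prop:triZ} and \ref{prop:lin} and Lemma \ref{lem:small}(2) show that the right side is a contraction on a ball of radius $C(A)\delta$ in $Z$. So the solution map of \eqref{NLSn} is Lipschitz from $\{\|f'-f\|_\B<2\delta\}$ to $C([0,T_f];\B)\cap L^4$, uniformly for large $n$.

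(1) Cover the compact set $u([0,T])\subset\B$ by finitely many balls $\{\|f'-f\|_\B<\delta\}$ of this kind. Let $T_0$ be the least of the times $T_f$. By induction, it suffices to show that if $u_n(t_0)\to u(t_0)$ in $\B$, then $u_n\to u$ in $C_t\B\cap L^4$ on $J=[t_0,t_0+T_0]\cap[0,T]$.

Let $u_n^N$ and $u^N$ solve \eqref{NLSn} and \eqref{CQ} with datum $P_{\leq N}u(t_0)$ at time $t_0$. For large $N$ we have $u^N\in C(J;H^1)$, and $u^N\to u$ in $C(J;L^2)$ as $N\to\infty$. By Proposition \ref{prop:H1}, $u_n^N\to u^N$ in $C(J;\B)\cap L^4$ as $n\to\infty$. By the Lipschitz bound,
$$\limsup_{n\to\infty}\|u_n-u_n^N\|_{C(J;\B)\cap L^4}\lesssim\|P_{>N}u(t_0)\|_\B.$$
Letting $N\to\infty$, we see that $u_n$ is Cauchy in $C(J;\B)\cap L^4$ and that its limit is $u$.

(2) Let $\delta>0$ be small. Since $u$ scatters in $\B$, there is $\phi$ with $\hat\phi\in C_c^\infty$ such that $\|u(T)-\Phi(T)\|_\B<\delta$ for all large $T$. For each such $T$, part (1) gives $\|u_n(T)-\Phi(T)\|_\B<2\delta$ for large $n$. With $I=[T,\infty)$, consider the equation
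$$w=e^{i(t-T)\Delta}(u_n(T)-\Phi(T))+\NN_{g_n,I}(\Phi+w,\Phi+w,\Phi+w).$$
Fix $T$ large, depending on $\phi$ and $\delta$. By Proposition \ref{prop:triZ} and Lemma \ref{lem:small}(1), the right side is a contraction on a ball of radius $C\delta$ in $Z$, with $C$ independent of $\phi$. Hence $u_n=\Phi+w$ on $I$. In particular $u_n$ is global forward in time and scatters in $\B$, and $\|u_n-\Phi\|_{L^\infty_t\B\cap L^4}\lesssim\delta$ on $I$. By (1), $u-\Phi$ obeys the same bound. Combining this with (1) on $[0,T]$, we get $\limsup_n\|u_n-u\|_{L^\infty_t\B\cap L^4}\lesssim\delta$ on $[0,\infty)$. Now let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}

We first find small data, depending on $n$, whose solutions are large.

\begin{lemma}\label{lem:bad}
Suppose that $0\leq s<\alpha/2$ or $\alpha>1$. For all $k,\eta>0$ and all large $n$, there is $\phi_n$ with $\|\phi_n\|_{H^s}<\eta$ and $\Sigma_n(\phi_n)>k$.
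\end{lemma}

\begin{proof}
Suppose that $s<\alpha/2$. Since $h<0$ on a set of positive measure, some $\varphi\in C_c^\infty$ has $\int h|\varphi|^4<0$. After multiplying $\varphi$ by a large constant, we have $\mathcal E_h(\varphi)<0$. Put $\phi_n=n^{1-\alpha/2}\varphi(nx)$. Then $\|\phi_n\|_{H^s}\lesssim n^{s-\alpha/2}\to0$, and for large $n$,
$$\mathcal E_{g_n}(\phi_n)=n^{2-\alpha}\,\mathcal E_{h+n^{-\alpha}\bar g}(\varphi)<0.$$
By conservation of energy, the $L^4_x$ norm of the solution is bounded below on its lifespan. So $\Sigma_n(\phi_n)=\infty$ if the lifespan is infinite. If it is finite, the same holds by the blow-up criterion.

Suppose now that $\alpha>1$. For $0\leq\gamma\leq1$, consider on real radial $H^1$ functions the functional
$$J(Q)=\tfrac12\|Q\|_{H^1}^2+\tfrac\gamma4\|Q\|_{L^4_x}^4-\tfrac\kappa2\|Q\|_{L^6_x}^6.$$
It has mountain pass geometry, with a level bounded uniformly in $\gamma$, and
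$$4J(Q)-J'(Q)Q=\|Q\|_{H^1}^2+\kappa\|Q\|_{L^6_x}^6.$$
This identity and the compactness of the radial embeddings into $L^4$ and $L^6$ give the Palais--Smale condition. We obtain a critical point $Q\neq0$ with $\|Q\|_{H^1}\leq C$, uniformly in $\gamma$. By elliptic regularity $Q$ lies in every $H^s$. The function $e^{it}Q$ solves \eqref{CQ} with $\gamma$ in place of $\bar g$.

Choose $\eps>0$ with $C\eps<\eta$ and $\gamma:=\eps^2\bar g\leq1$. Put
$$\ell=\eps^2n^{\alpha-1},\qquad\phi_n(x)=\eps\ell^{-1}Q(x/\ell).$$
Since $\ell\to\infty$, we have $\|\phi_n\|_{H^s}\to\eps\|Q\|_{L^2_x}<\eta$. The solution with datum $\phi_n$ is $\eps\ell^{-1}v_n(t/\ell^2,x/\ell)$, where $v_n(0)=Q$ and
$$i\partial_tv_n+\Delta v_n=\big(\gamma+n'h(n'x)\big)|v_n|^2v_n,\qquad n'=\eps^2n^\alpha.$$
By Proposition \ref{prop:H1}, $v_n\to e^{it}Q$ in $L^4([0,T]\times\R^2)$ for every $T$. Therefore $\liminf_n\Sigma_n(\phi_n)\geq\eps T^{1/4}\|Q\|_{L^4_x}$ for every $T$.
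\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
For $k\in\mathbb N$, let
$$E_k=\{f\in H^s:\Sigma_n(f)\leq k\text{ for all }n\geq k\}.$$
By $L^2$ stability, $E_k$ is closed. By Baire's theorem, it suffices to show that it has empty interior.

Let $f\in E_k$ and $\eta>0$. Fix $n\geq k$ and $\phi_n$ as in Lemma \ref{lem:bad}. Let $u$ and $v$ be the solutions of \eqref{NLSn} with data $f$ and $\phi_n$. Choose $T$ in the lifespan of $v$ such that $\|1_{[0,T]}v\|_4>k$.

For $y\in n^{-1}\Z^2$, the translate $v_y=v(t,x-y)$ is also a solution. As $|y|\to\infty$,
$$\|1_{[0,T]}(F(u+v_y)-F(u)-F(v_y))\|_{4/3}\to0$$
and $\|1_{[0,T]}(u+v_y)\|_4^4\to\|1_{[0,T]}u\|_4^4+\|1_{[0,T]}v\|_4^4>k^4$. By $L^2$ stability for this fixed $n$, we have $\Sigma_n(f+\phi_n(\cdot-y))>k$ for large $|y|$. This datum lies outside $E_k$ and within distance $\eta$ of $f$.
\end{proof}

\section{Applications}

\subsection{Bounded coupling functions}
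Let $g\in L^\infty$ satisfy \eqref{Ncond}. Testing against $(1-\Delta)\varphi$ with $\varphi\in C_c^\infty$ shows that $g(nx)\to\bar g$ in distributions. So Theorem \ref{thm:A} with $\alpha=0$ gives \cite[Theorem 1.1]{N}. It also applies to bounded sequences that are not dilates of a single function.

\subsection{Periodic distributions}
Let $0\leq\alpha<1$, and let $h\in\G^\alpha$ be any $\Z^2$-periodic distribution of mean zero. Put $g_n=\bar g+n^\alpha h(nx)$. Then $P_{\leq K}g_n=\bar g$ for $K\leq n$, while for $K>n$,
$$\|P_{\leq K}g_n-\bar g\|_{L^\infty_x}\lesssim n^\alpha(K/n)^\alpha=K^\alpha.$$
Thus $g_n$ is bounded in $\G^\alpha$ and converges to $\bar g$, and Theorem \ref{thm:A} applies. For example, $h$ may be a periodic signed measure of mean zero whose variation on balls of radius $r\leq1$ is $O(r^{2-\alpha})$.

\subsection{Bounded periodic functions of large amplitude}
\begin{proof}[Proof of Corollary \ref{cor}]
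If $\alpha<1$ and $s\geq\alpha/2$, then (1) follows from the previous example. If $\alpha>1$ or $s<\alpha/2$, then (1) fails by Theorems \ref{thm:C} and \ref{thm:D}. Let $\alpha=1$, and let $u_0\neq0$ be a Schwartz function. If (1) held, Theorem \ref{thm:B} would show that the solutions of \eqref{NLS} and \eqref{CQ} agree for a short time. Then $\kappa|u|^4u=0$ on that interval, which contradicts $u_0\neq0$.
\end{proof}

\end{document}
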